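\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sg}{{}^{\sigma}\!}
\newcommand{\As}{\mathrm{As}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
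\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title{Critical values of balanced triple product $L$-functions via singular automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the algebraicity and Galois equivariance of all critical values of balanced triple product $L$-functions, over any totally real \'etale cubic algebra. The theorem is due to Garrett and Harris away from the center, and to Chen in general. We show that a Siegel Eisenstein series of degree three and weight at least two is controlled by its non-singular Fourier coefficients, whatever its sections at the finite places may be. The ramified zeta integrals can therefore be made constant. All right-half critical points are treated at once, with no auxiliary place, no use of the Sato--Tate conjecture, and no separate discussion of CM forms.
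\end{abstract}

\maketitle

\section{Introduction}

Consider three elliptic newforms whose weights satisfy the strict triangle inequalities. In this balanced case, Blasius \cite{Bla87} identified Deligne's period for their triple product $L$-function with the product of the three Petersson norms, up to elementary factors. Garrett \cite{Gar87} had obtained the $L$-function by integrating the three forms against a Siegel Eisenstein series of degree three. The analytic theory of this integral was developed in \cite{PSR87}, \cite{Ike89}, \cite{Ike92}, \cite{Ram00}, and \cite{Che21}. It led to algebraicity theorems, under various hypotheses, by Orloff \cite{Orl87}, Satoh \cite{Sat87}, Harris--Kudla \cite{HK91}, B\"ocherer--Schulze-Pillot \cite{BSP96}, and Hsieh--Yamana \cite{HY}.

The right-half critical points correspond to Eisenstein series of weights $\ell\geq2$. For Hilbert modular forms of arbitrary level, Garrett and Harris \cite{GH93} treated the convergent range $\ell\geq5$. Chen \cite{Che22} completed the theorem by treating $\ell=2,3,4$, and we know of no other proof of the complete statement. To obtain a holomorphic Eisenstein series, Chen places at an auxiliary prime a section that kills the singular Fourier coefficients. The zeta integral of that section must then be computed, and for $\ell=3$ it can vanish. A suitable prime is found by the theorems of Chebotarev and Sato--Tate, through a case analysis in which certain CM forms are twisted and their $L$-functions factored.

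Our aim is to show that the auxiliary prime is unnecessary. There is a Maass operator which annihilates every automorphic function whose non-singular Fourier coefficients vanish, and which acts on the Eisenstein series by a non-zero scalar. It follows formally that regularity, near holomorphy, and Galois equivariance of the series can be read off from its non-singular coefficients. The singular coefficients are neither computed nor removed. We are then free to use, at each ramified place, a section whose zeta integral is just a volume.

The ingredients have the following sources. The relation between singular forms and determinant operators goes back to Maass, Resnikoff \cite{Res75}, and Freitag \cite{Fre91}; see also Howe \cite{How81}. The idea of comparing non-singular coefficients and then excluding a singular difference is taken from the work of Kudla and Rallis on the Siegel--Weil formula \cite{KR94}. Near holomorphy and rationality of Eisenstein series of low weight were studied through the full Fourier expansion by Shimura \cite{Shi83}, \cite[\S\,17]{Shi00} and Feit \cite{Fei86}. For related recent results see Horinaga \cite[\S\,4.4]{Hor22} and Horinaga--Kakuhama \cite{HoK26}. We do not assume any of these results on singular forms or on Eisenstein series of low weight, nor any result of \cite{GH93} or \cite{Che22}. The main results we quote are Shimura's $q$-expansion principle for nearly holomorphic forms, the classical formulas for non-singular Fourier coefficients, and the integral representation and functional equation of the $L$-function.

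\subsection{Main result}

Let $\F$ be a totally real field of degree $d$, and $\E$ a totally real \'etale cubic $\F$-algebra. Write $S_\infty$ and $\Sigma$ for the sets of homomorphisms $\F\to\R$ and $\E\to\R$. The group $\Aut(\CC)$ acts on both by composition. Let $\Pi$ be a cohomological irreducible cuspidal automorphic representation of $\GL_2(\A_\E)$. Thus
\[
\Pi_w=D_{\kappa_w}\otimes|\det|^{\sw_w/2},\qquad \kappa_w\geq2,\quad \kappa_w\equiv\sw_w\pmod 2\qquad(w\in\Sigma),
\]
where $D_k$ denotes the discrete series of weight $k$. For $\sigma\in\Aut(\CC)$, the conjugate $\sg\Pi$ is the cuspidal representation with finite part $\sg\Pi_f$ and with component $\Pi_w$ at $\sigma w$. Let $\omega$ be the restriction of the central character $\omega_\Pi$ to $\A_\F^\times$. For $v\in S_\infty$ we have $\omega_v(x)=x^{\sw}$, where $\sw=\sum_{w\mid v}\sw_w$ does not depend on $v$. Put
\[
|\kappa|=\sum_{w\in\Sigma}\kappa_w,\qquad
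\ell_0=\min_{v\in S_\infty}\Big(\sum_{w\mid v}\kappa_w-2\max_{w\mid v}\kappa_w\Big).
\]
We assume the balanced condition $\ell_0\geq2$. The critical points of the triple product $L$-function $L(s,\Pi,\As)$ are then the $m+\frac12$ with $m\in\Z$ and $|2m+\sw|\leq\ell_0-2$. We write $L^{(\infty)}$ for the product of the finite Euler factors.

With $f_\Pi$ the normalized newform and $dg$ the Tamagawa measure, set
\begin{gather*}
\|f_\Pi\|=\int_{\A_\E^\times\GL_2(\E)\backslash\GL_2(\A_\E)}f_\Pi(g)f_{\Pi^\vee}(g\cdot\mathrm{diag}(-1,1)_\infty)\,dg,\\
p(m,\Pi)=(|D_\E|/|D_\F|)^{1/2}\cdot(2\pi i)^{4dm+|\kappa|+2d\sw+2d}\cdot i^{d\sw}\cdot G(\omega)^2\cdot\|f_\Pi\|.
\end{gather*}
Here $i=\sqrt{-1}$, the discriminants $D_\E$ and $D_\F$ are taken over $\Q$, and $G(\omega)$ is the Gauss sum. We prove the following, which is \cite[Theorem 1.2]{Che22}.

\begin{thm}[Garrett--Harris, Chen]\label{T:main}
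For every critical point $m+\frac12$ and every $\sigma\in\Aut(\CC)$,
\[
\sigma\left(\frac{L^{(\infty)}(m+\frac12,\Pi,\As)}{p(m,\Pi)}\right)
=\frac{L^{(\infty)}(m+\frac12,\sg\Pi,\As)}{p(m,\sg\Pi)}.
\]
\end{thm}

The main argument is in \S\,\ref{S:Eis}, namely Lemma \ref{L:singular} and Proposition \ref{P:Eis}. The remaining sections follow the outline of Garrett and Harris. In \S\,\ref{S:triple} we set up the integral representation and the Petersson pairing. Theorem \ref{T:main} is deduced in \S\,\ref{S:proof}, using a choice of local data that is made in \S\,\ref{S:local}.

\subsection{Notation}

Write $\A=\A_\F$, with finite part $\A_f$. Let $\psi$ be the character of $\F\backslash\A$ with $\psi_v(x)=e^{2\pi ix}$ at the real places. We fix $\sigma\in\Aut(\CC)$ throughout, and define $u\in\widehat\Z^\times$ by $\sigma(\psi(x))=\psi(ux)$ for $x\in\A_f$. For an algebraic Hecke character $\chi$, the Gauss sum $G(\chi)=|D_\F|^{-1/2}\prod_{v\nmid\infty}\varepsilon(0,\chi_v,\psi_v)$ satisfies
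\begin{equation}\label{E:Gauss}
\sigma(G(\chi))=\sg\chi(u)\,G(\sg\chi).
\end{equation}
Lie algebras act on functions by right differentiation.

\section{Nearly holomorphic Siegel Eisenstein series}\label{S:Eis}

\subsection{Hilbert--Siegel modular forms}

For $a\in\End_\F(\E)$, let ${}^ta$ be the adjoint of $a$ for the trace form, and let $\Sym$ be the space of self-adjoint endomorphisms. Let $\bH\simeq\GSp_6$ be the $\F$-group of $2\times2$ matrices $g$ over $\End_\F(\E)$ such that $gJ\,{}^tg=\nu J$ for an invertible scalar $\nu$. We use the elements
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\bfm(a,\nu)=\begin{pmatrix}a&0\\0&\nu\,{}^ta^{-1}\end{pmatrix},\quad
\bfn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\bft(\nu)=\begin{pmatrix}\nu&0\\0&1\end{pmatrix},
\]
where $x\in\Sym$. The products $\bfm(a,\nu)\bfn(x)$ form the Siegel parabolic subgroup $P$.

At $v\in S_\infty$ we use the orthonormal basis of $\E_v=\R^3$ given by the primitive idempotents. Matrix entries are then indexed by pairs $w,w'\in\Sigma$ above the same $v$, and
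\begin{equation}\label{E:entries}
\sigma(B_{ww'})=B_{\sigma w,\sigma w'}\qquad(B\in\End_\F(\E)).
\end{equation}
The subgroup $\nu=1$ of $\bH(\F_\infty)$ becomes $H_\infty=\Sp_6(\R)^{S_\infty}$. Let $\fg$ be its complexified Lie algebra. Define matrix-valued functions $A$, $z$, $r$ of $g\in H_\infty$, and a scalar function $q^B$ for each $B\in\Sym(\F)$, by
\[
g\begin{pmatrix}i\\1\end{pmatrix}=\begin{pmatrix}zA\\A\end{pmatrix},\qquad
r=(\pi\operatorname{Im}z)^{-1}=\pi^{-1}\bar A\,{}^t\!A,\qquad
q^B=\exp\Big(2\pi i\sum_{v\in S_\infty}\tr(B_vz_v)\Big).
\]
So $z$ is the usual point of the Siegel half space, and $A$ is the factor of automorphy. The abelian subalgebras $\fp_v^\pm\subset\fg$ consist of the following elements at $v$:
\[
X^+(T)=\frac1{2\pi}\begin{pmatrix}-T&-iT\\-iT&T\end{pmatrix},\qquad
X^-(T)=\frac\pi2\begin{pmatrix}-T&iT\\iT&T\end{pmatrix}\qquad(T\in\Sym_3(\CC)).
\]
Put $\fp^\pm=\bigoplus_v\fp^\pm_v$ and $X^\pm_{ww'}=X^\pm(\frac12(e_{ww'}+e_{w'w}))$, where the $e_{ww'}$ are the matrix units. The operator $\pi X^+(T)$ sends $(zA,A)$ to $(\bar z\bar AT,\bar AT)$ and kills $(\bar z\bar A,\bar A)$. Its complex conjugate is $\pi^{-1}X^-(\bar T)$. Writing $T_A={}^t\!A^{-1}TA^{-1}$, we obtain
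\begin{equation}\label{E:derivations}
\begin{aligned}
X^+(T)A&=rT_AA,&\qquad X^+(T)r&=rT_Ar,&\qquad X^+(T)(2\pi iz)&=4T_A,\\
X^-(T)A&=0,&X^-(T)r&=AT\,{}^t\!A,&X^-(T)z&=0.
\end{aligned}
\end{equation}

Let $\mathcal R$ be the algebra generated by the entries of $A$ and $r$ and by the $\det A_v^{-1}$. These entries satisfy no relation other than $r={}^tr$, because for fixed $r$ the matrix $A_v$ fills a coset of $\mathrm U(3)$. We let $\sigma$ act on $\mathcal R$ through the coefficients and the indices. By a \emph{$q$-series} we mean a convergent series $\phi=\sum_BQ_Bq^B$, where $B$ runs over the totally positive semi-definite elements of a lattice in $\Sym(\F)$ and the $Q_B$ lie in a finite-dimensional subspace of $\mathcal R$. Its conjugate is the formal series $\sg\phi=\sum_B\sg Q_B\,q^B$.

Let $X$ be a non-commutative polynomial in the $X^\pm_{ww'}$ with rational coefficients, and let $\sg X$ be obtained by applying $\sigma$ to the indices. The formulas \eqref{E:derivations} have rational coefficients, so together with \eqref{E:entries} they give
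\begin{equation}\label{E:commute}
{}^\sigma(X\phi)=\sg X\,\sg\phi.
\end{equation}

Let $\Gamma$ be a congruence subgroup of $\bH(\F)^{\nu=1}$, and write $\det A=\prod_v\det A_v$. A smooth function $\phi$ on $\Gamma\backslash H_\infty$ is a \emph{nearly holomorphic modular form of weight $\ell$} if $(\det A)^\ell\phi$ depends only on $z$ and some power of $\fp^-$ annihilates $\phi$. The last condition says that $(\det A)^\ell\phi$ is a polynomial in $r$ with holomorphic coefficients \cite[\S\,13.11]{Shi00}. By the Koecher principle, $\phi$ is then a $q$-series.

\begin{thm}[{$q$-expansion principle, \cite[\S\,14.11 and Theorem 14.12(1)]{Shi00}}]\label{T:q}
If $\phi$ is a nearly holomorphic modular form of weight $\ell$, then so is $\sg\phi$, for some congruence subgroup.
\end{thm}

Shimura uses coordinates coming from an $\F$-basis. This changes $z$, $r$, $B$ by $\F$-rational substitutions, which do not affect $\phi\mapsto\sg\phi$.

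\subsection{Singular automorphic functions}

For $v\in S_\infty$, define the Maass operators
\[
\Delta_v^\pm=\det\big(X^\pm_{ww'}\big)_{w,w'\mid v},\qquad \Omega_v=\Delta_v^-\Delta_v^+.
\]
For $\alpha,\beta\in\CC$ with $\alpha-\beta\in\Z$, put $h_{\alpha,\beta}=(\det A_v)^{\beta-\alpha}|\det A_v|^{-2\beta}$, and put $c(\alpha)=\alpha(\alpha-\frac12)(\alpha-1)$. Then
\begin{equation}\label{E:Cayley}
\Delta^+_vh_{\alpha,\beta}=-\pi^{-3}c(\alpha)\,h_{\alpha+1,\beta-1},\qquad
\Delta^-_vh_{\alpha,\beta}=-\pi^{3}c(\beta)\,h_{\alpha-1,\beta+1}.
\end{equation}
Indeed, let $\partial_T=(\frac{1+\delta_{jk}}2\,\partial/\partial T_{jk})$. Cayley's identity for symmetric $3\times3$ matrices \cite{Gaa48} reads $\det(\partial_T)\det T^{-\alpha}=-c(\alpha)\det T^{-\alpha-1}$. The flow of $\pi X^+(T)$ fixes $\bar A$ and takes $A$ to $\bar A(\bar A^{-1}A+T)$, where $\bar A^{-1}A$ is symmetric. This gives the first formula, and the second is its conjugate.

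A smooth function on $\Gamma\backslash H_\infty$ has a Fourier expansion
\[
\phi(\bfn(x)g)=\sum_{B\in\Sym(\F)}\phi_B(g)\,\psi_\infty(\tr Bx).
\]
We call $\phi$ \emph{singular} if $\phi_B$ vanishes identically on $H_\infty$ whenever $\det B\neq0$.

\begin{lemma}\label{L:singular}
Let $\phi$ be a smooth function on $\Gamma\backslash H_\infty$ such that $\Omega_v\phi=\lambda\phi$ for all $v\in S_\infty$, with $\lambda\neq0$.
\begin{itemize}
\item[(1)] If $\phi$ is singular, then $\phi=0$.
\item[(2)] If $Y\phi$ is singular for all $Y\in\fp^-$, then $(\fp^-)^7\phi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The singular functions form a $\fg$-module, so their annihilator $\mathcal J$ is a two-sided ideal of $U(\fg)$. We claim that $\Omega_v\in\mathcal J$.

Let $N\in U(\fg)$ be the operator $(N\xi)(g)=\det(\partial_{x_v})\,\xi(g\bfn(x))|_{x=0}$, and let $\xi$ be singular. At a point $p=\bfn(x')\bfm(a,1)$ of $P_\infty=P(\F_\infty)\cap H_\infty$ we have
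\[
(N\xi)(p)=(2\pi i)^3(\det a_v)^2\sum_B\det(B_v)\,\xi_B(p)=0.
\]
Hence $N\xi$ vanishes on $\Gamma P_\infty$. This set is dense in $H_\infty$. To see this, view $H_\infty/P_\infty$ as the space of Lagrangians, in which the rational ones are dense. Given a rational Lagrangian $\Lambda$, the $\Gamma$-orbit of the base point contains some $\Lambda'$ transversal to $\Lambda$, since $\Gamma$ is Zariski dense. The unipotent radical of the stabilizer of $\Lambda$ is a copy of $\Sym$ and meets $\Gamma$ in a lattice. For a non-degenerate element $\gamma$ of that lattice, $\gamma^n\Lambda'\to\Lambda$.

Thus $N\in\mathcal J$. Being two-sided, $\mathcal J$ is stable under $\ad\fg$, hence under the adjoint action of $\Sp_6(\CC)$ at $v$. A Cayley transform in this group takes $\left(\begin{smallmatrix}0&T\\0&0\end{smallmatrix}\right)$ to $X^+(T)$ for all $T$, and so takes $N$ to $\Delta_v^+$. This proves the claim, and (1) follows.

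Under the hypothesis of (2), for $Y\in\fp^-$ and $X\in\mathcal J$ we have $XY\phi=0$. So $YX\phi=[Y,X]\phi$, and $[Y,X]$ again lies in $\mathcal J$. By induction,
\[
\lambda\,Y_1\cdots Y_7\,\phi=(\ad Y_1\cdots\ad Y_7\,\Omega_v)\,\phi\qquad(Y_j\in\fp^-).
\]
Grade $\fg$ so that $\fp^\pm$ has degree $\pm1$ and the compact part has degree $0$. The operator on the right has degree $-7$, and it is a sum of products of six elements of $\fg$. It is therefore zero.
\end{proof}

\subsection{Siegel Eisenstein series}\label{SS:Eis}

Let $I(\omega,s)$ be the space of smooth functions $f$ on $\bH(\A)$ such that $f(pg)=\chi_s(p)f(g)$ for $p\in P(\A)$, where
\[
\chi_s(\bfm(a,\nu)\bfn(x))=\omega(\nu^{-2}\det a)\,|\nu^{-3}(\det a)^2|^{s+1}.
\]
Fix $m\in\Z$ such that
\[
\ell=2m+\sw+2\geq2.
\]
Let $S$ be a finite set of finite places containing those that divide $6D_\E$ or the conductor of $\omega$. We consider sections $f^{(s)}=\bigotimes_vf_v^{(s)}$ of the following kind.
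\begin{itemize}
\item For $v\in S_\infty$, the restriction of $f_v^{(s)}$ to $\Sp_6(\R)$ is $h_{\ell+s-m,\,s-m}$.
\item For finite $v\notin S$, the section $f_v^{(s)}$ is spherical and $f_v^{(s)}(1)=L(2s+2,\omega_v)L(4s+2,\omega_v^2)$. These factors are finite at $s=m$.
\item For $v\in S$, it is an \emph{arbitrary} holomorphic section, invariant under an open subgroup independent of $s$.
\end{itemize}
Let $\sg f^{(s)}$ denote any section of this kind for $\sg\omega$ such that $\sg f_v^{(m)}=\sigma\circ f_v^{(m)}$ for $v\in S$. The same relation then holds at every finite place.

Let $E(g,f^{(s)})$ be the meromorphic continuation of $\sum_{\gamma\in P(\F)\backslash\bH(\F)}f^{(s)}(\gamma g)$. If $\det B\neq0$, only the big Bruhat cell contributes to its $B$-th Fourier coefficient, which equals
\begin{equation}\label{E:product}
\prod_vW_B(g_v,f_v^{(s)}),\qquad
W_B(g,f_v^{(s)})=\int_{\Sym(\F_v)}f_v^{(s)}(J\bfn(x)g)\,\psi_v(-\tr Bx)\,dx.
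\end{equation}
Here we may use Lebesgue measure in the entries $x_{ww'}$ at the real places, and measures giving lattices rational volume at the finite places. Indeed, in the coordinates attached to an $\F$-basis $(b_j)$ of $\E$, a lattice in $\Sym(\F)$ has covolume in $|D_\F|^3\Q^\times$. The Jacobian between the two systems of coordinates is $\prod_v\det(w(b_j))_{w\mid v,\,j}^4$, which is rational.

We recall three classical facts about the local integrals when $\det B\neq0$.
\begin{itemize}
\item[(a)] For almost all $v$, we have $W_B(g_v,f_v^{(s)})=1$ \cite[Theorem 13.6]{Shi97}.
\item[(b)] For finite $v$, the integral equals the integral over $p^{-n}\Lambda$ for all large $n$, independently of $s$. Here $\Lambda$ is a fixed lattice in $\Sym(\F_v)$ and $p$ is the residue characteristic \cite[Theorem 3.6]{Kar79}.
\item[(c)] For real $v$, the integral continues to an entire function of $s$. At $s=m$ and $g\in\Sp_6(\R)$ it vanishes unless $B_v>0$, in which case it equals
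\[
C_\ell\cdot i^\ell\pi^{3\ell-2}(\det B_v)^{\ell-2}(\det A_v)^{-\ell}e^{2\pi i\tr(B_vz_v)},
\]
with $C_\ell\in\Q^\times$ depending only on $\ell$ \cite[Theorem 4.2, (4.34K), (4.35K)]{Shi82}.
\end{itemize}

For a function $\phi$ on $\bH(\A)$ and $g\in\bH(\A_f)$, write $\phi[g]$ for the function $g_\infty\mapsto\phi(g_\infty g)$ on $H_\infty$.

\begin{prop}\label{P:Eis}
The series $E(\cdot,f^{(s)})$ has no pole at $s=m$. Put
\[
\mathcal E(f)=i^{-d\ell}\,\pi^{-d(3\ell-2)}\,G(\omega)^{-2}\,E(\cdot,f^{(s)})|_{s=m},
\]
and define $\mathcal E(\sg f)$ in the same way with $\sg\omega$. Then for every $g\in\bH(\A_f)$, the function $\mathcal E(f)[g]$ is a nearly holomorphic modular form of weight $\ell$, and
\begin{equation}\label{E:equivariance}
{}^\sigma\big(\mathcal E(f)[g]\big)=\mathcal E(\sg f)[\bft(u)g].
\end{equation}
\end{prop}

\begin{proof}
By \eqref{E:Cayley}, each $\Omega_v$ acts on $f^{(s)}$, and hence on $E(\cdot,f^{(s)})$, by the scalar $c(\ell+s-m)\,c(s-m-1)$. At $s=m$ this scalar is
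\[
\lambda=-3\ell(\ell-\tfrac12)(\ell-1)\in\Q^\times.
\]
By (a)--(c), the non-singular Fourier coefficients are regular at $s=m$. If $E(\cdot,f^{(s)})[g]$ had a pole there, its leading Laurent coefficient would be a non-zero singular function on which every $\Omega_v$ acts by $\lambda$. This contradicts Lemma \ref{L:singular}(1).

By (c), the coefficient of $\mathcal E(f)[g]$ at a non-singular $B$ vanishes unless $B$ is totally positive, and then it is
\begin{equation}\label{E:coefficient}
C_\ell^d\,\mathrm N_{\F/\Q}(\det B)^{\ell-2}\cdot G(\omega)^{-2}\prod_{v\nmid\infty}W_B(g_v,f_v^{(m)})\cdot(\det A)^{-\ell}q^B.
\end{equation}
These functions are killed by $\fp^-$. So $\mathcal E(f)[g]$ is nearly holomorphic by Lemma \ref{L:singular}(2).

By (b), the integral at a finite place is a finite sum, to which we may apply $\sigma$. Substituting $x\mapsto u^{-1}x$ and using $J\bfn(u^{-1}x)=\bfm(1,u^{-1})J\bfn(x)\bft(u)$, we get
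\[
\sigma\big(W_B(g_v,f_v^{(m)})\big)=\sg\omega_v(u)^2\,W_B(\bft(u)g_v,\sg f_v^{(m)}).
\]
With \eqref{E:Gauss} and \eqref{E:coefficient}, this shows that the two sides of \eqref{E:equivariance} have the same non-singular coefficients. Both sides are modular forms, the left one by Theorem \ref{T:q}. Every $\Omega_v$ acts on both by $\lambda$; for the left side this follows from \eqref{E:commute} and the rationality of $\lambda$. Their difference vanishes by Lemma \ref{L:singular}(1).
\end{proof}

\begin{rmk}
The form $\mathcal E(f)$ can fail to be holomorphic when $\F=\Q$, $\ell=3$, and $\omega|\cdot|^{-\sw}$ is quadratic (cf.\ \cite{Shi83}, \cite[\S\,4.4]{Hor22}). This is why we work with nearly holomorphic forms throughout.
\end{rmk}

\section{Triple product $L$-functions}\label{S:triple}

\subsection{Local factors}\label{SS:factors}

The factors $L(s,\Pi_v,\As)$ and $\varepsilon(s,\Pi_v,\As,\psi_v)$ are those attached in \cite{Tat79} to the tensor induction, from $\E_v$ to $\F_v$, of the Langlands parameter of $\Pi_v$. This representation has dimension $8$ and determinant $\omega_v^4$. For finite $v$, its twist by $|\cdot|^{1/2}$ is compatible with $\Aut(\CC)$ by \cite[\S\,7]{Hen01}. Hence, for $m\in\Z$,
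\begin{equation}\label{E:factors}
\begin{aligned}
\sigma\big(L(m+\tfrac12,\Pi_v,\As)^{-1}\big)&=L(m+\tfrac12,\sg\Pi_v,\As)^{-1},\\
\sigma\big(\varepsilon(m+\tfrac12,\Pi_v,\As,\psi_v)\big)&=\sg\omega_v(u)^4\,\varepsilon(m+\tfrac12,\sg\Pi_v,\As,\psi_v).
\end{aligned}
\end{equation}
The local exponents of a unitary cuspidal representation of $\GL_2$ are less than $\frac16$ in absolute value \cite{KS02}. So $L(m+\frac12,\Pi_v,\As)$ is finite when $2m+\sw\geq0$.

At a real place with weights $\kappa_1,\kappa_2,\kappa_3$ of sum $k$, the $\varepsilon$-factor is $(-1)^{\sw+1}$ and
\begin{equation}\label{E:gamma}
L(s,\Pi_v,\As)=\Gamma_\CC\big(s+\tfrac{\sw+k-3}2\big)\prod_{j=1}^3\Gamma_\CC\big(s+\tfrac{\sw+k-1}2-\kappa_j\big),\qquad\Gamma_\CC(s)=2(2\pi)^{-s}\Gamma(s).
\end{equation}
By \cite{PSR87}, \cite{Ike89}, \cite{Ike92} and the comparison of gamma factors in \cite{Ram00}, \cite{Che21}, the completed $L$-function is meromorphic and satisfies
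\begin{equation}\label{E:FE}
L(s,\Pi,\As)=\prod_v\varepsilon(s,\Pi_v,\As,\psi_v)\cdot L(1-s,\Pi^\vee,\As).
\end{equation}

\subsection{Garrett's integral representation}

Let $V_\Pi^+$ be the space of forms of weight $\kappa=(\kappa_w)$ in $\Pi$. These are the holomorphic vectors. The Whittaker function of $\varphi\in V_\Pi^+$ for $\psi\circ\tr_{\E/\F}$ factors as $\prod_{v\in S_\infty}W_v\cdot W_\varphi$. Here $W_v$ is supported on the elements of totally positive determinant, and we normalize it by
\[
W_v=\prod_{w\mid v}A_{ww}^{-\kappa_w}e^{2\pi iz_{ww}}\quad\text{on }\SL_2(\E_v).
\]
For a Whittaker function $W$ at one or all of the finite places, put $\sg W(g)=\sigma(W(\bft(u)^{-1}g))$. The rule $W_{\sg\varphi}=\sg W_\varphi$ defines a $\sigma$-linear $\GL_2(\A_{\E,f})$-isomorphism $V_\Pi^+\to V_{\sg\Pi}^+$. The newform is fixed by $\bft(\widehat\fo_\E^\times)$ and is normalized by $W_{f_\Pi}(\bft(\mathfrak d^{-1}))=1$, where $\mathfrak d$ generates the different of $\E$. Thus $\sg f_\Pi=f_{\sg\Pi}$.

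Multiplication embeds $\E$ in $\Sym$, and so embeds
\[
\bG=\{g\in\mathrm R_{\E/\F}\GL_2\mid\det g\in\GL_1\}
\]
in $\bH$. Let $\epsilon=\frac13\tr_{\E/\F}\in\Sym(\F)$ be the orthogonal projection of $\E$ onto $\F$, and put
\[
\eta=\begin{pmatrix}1-\epsilon&-\epsilon\\ \epsilon&1-\epsilon\end{pmatrix},\qquad
U^0=\{\bfn(x)\in\bG\mid\tr_{\E/\F}x=0\}.
\]
The group $R^0=\bG\cap\eta^{-1}P\eta$ consists of the products $b\,n\,\bft(a)$ with $a,b\in\GL_1$ and $n\in U^0$. It has codimension $6$ in $\bG$, so $P\eta\bG$ is open in $\bH$. Since $\eta\bft(a)\eta^{-1}=\bfm(\epsilon+a(1-\epsilon),a)$, we have
\begin{equation}\label{E:stabilizer}
\chi_s(\eta\,b\,n\,\bft(a)\,\eta^{-1})=\omega(b)^{-1}|a|^{s+1}.
\end{equation}

On $\A^\times\backslash\bG(\A)$ and $U^0(\A)$ we take product measures that give the integral points volume one at the finite places. At a real place, the first measure induces $\prod_{j=1}^3dx_j\,dy_j/(\pi y_j^2)$ on the product of three upper half planes, and the second is $dx_1\,dx_2$. The exact sequence $0\to U^0\to\E\to\F\to0$ shows that
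\begin{equation}\label{E:volume}
\mathrm{vol}(U^0(\F)\backslash U^0(\A))\in(|D_\E|/|D_\F|)^{1/2}\,\Q^\times.
\end{equation}
Write $g^\flat=\bft(-1)g\bft(-1)$. For $\varphi\in V_\Pi^+$ and a function $\phi$ of moderate growth on $\bG(\F)\backslash\bG(\A)$ on which $\A^\times$ acts by $\omega^{-1}$, put
\[
\langle\varphi,\phi\rangle_\bG=\int_{\A^\times\bG(\F)\backslash\bG(\A)}\varphi(g^\flat)\phi(g)\,dg.
\]
Let $\langle\varphi,\phi\rangle$ be the analogous pairing on $\A_\E^\times\GL_2(\E)\backslash\GL_2(\A_\E)$, with the Tamagawa measure. Then $\|f_\Pi\|=\langle f_\Pi,f_{\Pi^\vee}\rangle=\|f_{\Pi^\vee}\|$.

\begin{prop}[{Garrett, Piatetski-Shapiro--Rallis \cite[\S\,2 and Theorem 3.1]{PSR87}}]\label{P:integral}
Let $\varphi$ have Whittaker function $\prod_vW_v$, and let $f^{(s)}$ be a factorizable section of $I(\omega,s)$. For $\operatorname{Re}s$ large,
\[
\langle\varphi,E(\cdot,f^{(s)})\rangle_\bG=\mathrm{vol}(U^0(\F)\backslash U^0(\A))\prod_vZ(W_v,f_v^{(s)}),
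\]
where
\[
Z(W_v,f_v^{(s)})=\int_{\F_v^\times U^0(\F_v)\backslash\bG(\F_v)}W_v(g^\flat)f_v^{(s)}(\eta g)\,dg.
\]
Suppose that $v\nmid 6D_\E$ is finite, that $W_v$ is spherical with $W_v(1)=1$, and that $f_v^{(s)}$ is the spherical section of \S\,\ref{SS:Eis}. Then $Z(W_v,f_v^{(s)})=L(s+\frac12,\Pi_v,\As)$.
\end{prop}

\subsection{Petersson pairings}

On $\SL_2(\E_\infty)\subset H_\infty$ the matrices $A$, $z$, $r$ are diagonal. We define $q$-series $\sum_{\beta\in\E}Q_\beta q^\beta$ on this group, and their conjugates, as before. Restriction from $H_\infty$ takes $q$-series to $q$-series and commutes with $\sigma$, because a lattice contains only finitely many totally positive semi-definite $B$ with a given diagonal.

For an automorphic form $\phi$ on $\bG(\A)$ or $\GL_2(\A_\E)$ and a finite adelic $g$, we now regard $\phi[g]$ as a function on $\SL_2(\E_\infty)$. We call $(\phi,\phi')$ a \emph{conjugate pair} if every $\phi[g]$ is a $q$-series and ${}^\sigma(\phi[g])=\phi'[\bft(u)g]$. The next lemma is the usual rationality of Petersson products (cf.\ \cite[\S\,4]{Shi78}, \cite[\S\,4]{GH93}). We include a proof because our forms need not be holomorphic.

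\begin{lemma}\label{L:Petersson}
Let $(\phi,\phi')$ be a conjugate pair on $\bG(\A)$, on which $\A^\times$ acts by $\omega^{-1}$ and $\sg\omega^{-1}$ respectively. Assume that $\phi$ has weight $\kappa$. Then, for $\varphi\in V_\Pi^+$,
\[
\sigma\left(\frac{\langle\varphi,\phi\rangle_\bG}{\|f_\Pi\|}\right)=\frac{\langle\sg\varphi,\phi'\rangle_\bG}{\|f_{\sg\Pi}\|}.
\]
\end{lemma}

\begin{proof}
We first prove the same statement on $\GL_2(\A_\E)$, for central characters $\omega_\Pi^{-1}$ and $\sg\omega_\Pi^{-1}$. Conjugacy is $\sigma$-linear and is preserved by finite adelic translations, and each member of a pair determines the other. So it gives a $\sigma$-linear isomorphism between the finite-dimensional modules generated by $\phi$ and $\phi'$ under the spherical Hecke algebra at almost all places. We may therefore replace $\phi$ and $\phi'$ by their generalized eigencomponents for the eigenvalues of $\Pi^\vee$ and $\sg\Pi^\vee$. This does not change the pairings.

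By strong multiplicity one in the form \cite[Theorem 4.4]{JS81}, these eigenvalues occur in no other automorphic representation, cuspidal or not. Hence $\phi\in V^+_{\Pi^\vee}$ and $\phi'\in V^+_{\sg\Pi^\vee}$. Comparing the coefficients of $q^1$ gives $\phi'=\sg\phi$. The two bilinear forms $\langle\varphi,\phi\rangle$ and $\sigma^{-1}\langle\sg\varphi,\sg\phi\rangle$ on $V_\Pi^+\times V_{\Pi^\vee}^+$ are proportional by Schur's lemma. Evaluating them at the newforms gives the statement.

To pass from $\bG$ to $\GL_2$, we take a trace. Assume $\varphi\neq0$, and let $K\subset\GL_2(\widehat\fo_\E)$ be a principal congruence subgroup so small that $K$ fixes $\varphi$ and $K\cap\bG(\A_f)$ fixes $\phi$ and $\phi'$. Extend $\omega_\Pi$ to $\mathcal K=\A_\E^\times K$, trivially on $K$. If a fractional ideal $\mathfrak b$ of $\E$ satisfies $\mathfrak b^2=\mathfrak a$ with $\mathfrak a$ coming from $\F$, then $\mathfrak b=\mathrm N_{\E/\F}(\mathfrak b)\mathfrak a^{-1}$ also comes from $\F$. Therefore $\bG(\A_f)\cap\mathcal K$ is compact modulo $\A_f^\times$. Average $\phi$ over this group against $\omega_\Pi$, and $\phi'$ against $\sg\omega_\Pi$. These averages are finite sums, and they preserve conjugacy and the pairings.

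Now $\bG(\A)\cap\mathcal K$ acts on $\phi$ by $\omega_\Pi^{-1}$; at infinity this follows from the weight and the action of $\F_\infty^\times$. Extend $\phi$ to $\bG(\A)\mathcal K$ by $\phi(gk)=\omega_\Pi(k)^{-1}\phi(g)$, and by zero to the rest of $\GL_2(\A_\E)$. Put
\[
\Phi(g)=\sum_{e\in\E^\times/\F^\times\E^{\times2}}\phi(\bft(e)g),
\]
and define $\Phi'$ likewise. The number of non-zero terms is bounded. Indeed, if $e$ is the ratio of two contributing indices, then $e\,\mathrm N_{\E/\F}(e)$ lies in the class of $e$ and generates the square of an ideal, and such elements form finitely many square classes.

The $\bft(e)$ represent $\E^\times\bG(\F)\backslash\GL_2(\E)$, so $\Phi$ and $\Phi'$ are automorphic forms. Unfolding gives
\[
\langle\varphi,\Phi\rangle=C\langle\varphi,\phi\rangle_\bG,\qquad
\langle\sg\varphi,\Phi'\rangle=C\langle\sg\varphi,\phi'\rangle_\bG,
\]
where $C$ is a ratio of volumes depending only on $K$. It is rational, because the Tamagawa number is rational and Hilbert modular varieties have rational volume for $\prod_wdx_w\,dy_w/(\pi y_w^2)$ by Gauss--Bonnet.

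It remains to see that $(\Phi,\Phi')$ is a conjugate pair. Only classes with a totally positive representative $e$ contribute to $\Phi[g]$. The corresponding term is obtained from $\phi[\bft(e)g]$ by substituting $(e^{-1}r,q^{e\beta})$ for $(r,q^\beta)$ and multiplying by $\prod_ww(e)^{(\kappa_w-\sw_w)/2}$. The exponents are integers, so $\sigma$ carries this operation to the corresponding one for $\phi'$.
\end{proof}

\section{Proof of the main result}\label{S:proof}

\subsection{Right-half critical values}

Let $m+\frac12$ be critical with $2m+\sw\geq0$, so that $\ell=2m+\sw+2$ satisfies $2\leq\ell\leq\ell_0$. The following local statement is proved in \S\,\ref{S:local}.

\begin{prop}\label{P:local}
\leavevmode
\begin{itemize}
\item[(1)] Let $v$ be finite. There are a Whittaker function $W_v$ of $\Pi_v$ and holomorphic sections $f_v^{(s)}$ and $\sg f_v^{(s)}$, with $\sg f_v^{(m)}=\sigma\circ f_v^{(m)}$, such that $Z(W_v,f_v^{(s)})$ and $Z(\sg W_v,\sg f_v^{(s)})$ equal the same constant in $\Q^\times$.
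\item[(2)] Let $v$ be real. There is a rational polynomial $X_v$ in the $X^+_{ww'}$ with $w,w'\mid v$ such that $X_vf_v^{(s)}$ has weight $(\kappa_w)_{w\mid v}$, the integral $Z(W_v,X_vf_v^{(s)})$ is holomorphic for $\operatorname{Re}s>m-\frac12$, and
\[
Z(W_v,X_vf_v^{(m)})\in i^\ell\,\pi^{\ell-\sum_{w\mid v}\kappa_w}\,\Q^\times.
\]
The integral for $\sg\Pi$ and $\sg X_v$ at the place $\sigma v$ has the same value.
\end{itemize}
\end{prop}

Let $S$ consist of the finite places that divide $6D_\E$ or at which $\Pi$ is ramified. Define $\varphi\in V_\Pi^+$, $f^{(s)}$, and $\sg f^{(s)}$ by the data of (1) at $S$ and by the spherical data at the other finite places. Put $X=\prod_{v\in S_\infty}X_v$, and let $L^S$ denote the Euler product over the finite places outside $S$.

Apply Proposition \ref{P:integral} to $Xf^{(s)}$ and continue to $s=m$. By Propositions \ref{P:Eis} and \ref{P:local}, the function $L^S(s+\frac12,\Pi,\As)$ is regular there. Using \eqref{E:volume}, we find
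\[
\langle\varphi,X\mathcal E(f)\rangle_\bG
=C\cdot\frac{L^S(m+\frac12,\Pi,\As)}{(|D_\E|/|D_\F|)^{1/2}\,\pi^{(2\ell-2)d+|\kappa|}\,G(\omega)^2}
\]
with $C\in\Q^\times$. Now $(2\ell-2)d=4dm+2d\sw+2d$, and $|\kappa|\equiv d\sw\pmod2$, so the powers of $i$ in $p(m,\Pi)$ multiply to $\pm1$. Hence
\begin{equation}\label{E:final}
\frac{\langle\varphi,X\mathcal E(f)\rangle_\bG}{\|f_\Pi\|}=C'\cdot\frac{L^S(m+\frac12,\Pi,\As)}{p(m,\Pi)},\qquad C'\in\Q^\times.
\end{equation}
The same identity holds for $(\sg\Pi,\sg\varphi,\sg X,\sg f)$, with the same $C'$.

The restrictions of $X\mathcal E(f)$ and $\sg X\,\mathcal E(\sg f)$ to $\bG(\A)$ have moderate growth and a fixed weight, and are killed by a power of the lowering operators. So they are automorphic forms. They form a conjugate pair by \eqref{E:equivariance} and \eqref{E:commute}. Lemma \ref{L:Petersson} and \eqref{E:final} now give the formula of Theorem \ref{T:main} with $L^S$ in place of $L^{(\infty)}$. The Euler factors at $S$ are finite and equivariant by \S\,\ref{SS:factors}, so the theorem holds at $m+\frac12$.

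\subsection{Left-half critical values}

Let $m+\frac12$ be critical with $2m+\sw<0$. Then $-m+\frac12$ is a right-half critical point for $\Pi^\vee$. By \eqref{E:gamma}, the archimedean factors in \eqref{E:FE} contribute to the quotient of the two finite $L$-functions an element of $\pi^{8dm+4d\sw}\Q^\times$, which is the same for $\Pi$ and $\sg\Pi$. Also,
\[
p(m,\Pi)=(-1)^{d\sw}(2\pi)^{8dm+4d\sw}\,G(\omega)^2G(\omega^{-1})^{-2}\,p(-m,\Pi^\vee).
\]
Therefore, with a constant $C\in\Q^\times$ common to $\Pi$ and $\sg\Pi$,
\[
\frac{L^{(\infty)}(m+\frac12,\Pi,\As)}{p(m,\Pi)}
=C\cdot\frac{G(\omega^{-1})^2\prod_{v\nmid\infty}\varepsilon(m+\frac12,\Pi_v,\As,\psi_v)}{G(\omega)^2}\cdot
\frac{L^{(\infty)}(-m+\frac12,\Pi^\vee,\As)}{p(-m,\Pi^\vee)}.
\]
The middle factor is equivariant by \eqref{E:Gauss} and \eqref{E:factors}, and the last factor by the case already proved. This proves Theorem \ref{T:main}.\qed

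\section{Computation of local zeta integrals}\label{S:local}

Both parts of Proposition \ref{P:local} rest on the openness of $P\eta\bG$.

\subsection{Finite places}

As in \cite[Proposition 3.3]{PSR87}, we make the integral constant. By the theory of the Kirillov model, we can choose $W_v$ so that $a\mapsto W_v(\bft(a))$ is the characteristic function of $\fo_{\E_v}^\times$. Let $K\subset\bG(\F_v)$ be an open compact subgroup fixing $g\mapsto W_v(g^\flat)$. For $\rho=b\,n\,\bft(a)\in R^0(\F_v)$ and $k\in K$, we have
\begin{equation}\label{E:Kirillov}
W_v((\rho k)^\flat)=\omega_v(b)\,\mathbf 1_{\fo_{\F_v}^\times}(a).
\end{equation}
If $\rho\in K$, the left side is $1$, and so $\chi_s(\eta\rho\eta^{-1})=1$ by \eqref{E:stabilizer}. We may therefore define a section supported on $P(\F_v)\eta K$, which is open and compact modulo $P(\F_v)$, by
\[
f_v^{(s)}(p\eta k)=\chi_s(p).
\]
By \eqref{E:stabilizer} and \eqref{E:Kirillov}, the integrand of $Z(W_v,f_v^{(s)})$ is the characteristic function of the image of $\bft(\fo_{\F_v}^\times)K$. The integral is the volume of this open compact set, a positive rational number. The function $\sg W_v$ has the same values on the $\bft(a)$ and the same invariance. So the construction for $\sg\omega_v$, with the same $K$, yields $\sg f_v^{(s)}$ and the same volume. This proves (1).

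\subsection{Real places}

Label the places above $v$ by $1,2,3$. Let $h=h_{\ell,0}=(\det A_v)^{-\ell}$ be the restriction of $f_v^{(m)}$ to $\Sp_6(\R)$. We choose $X_v$ so that it preserves holomorphy on $\SL_2(\R)^3$, in the spirit of \cite{BSP96} and \cite{Ibu99}. No formula for it will be needed.

\emph{Choice of $X_v$.} The map $X\mapsto Xh$ is injective on $\CC[X^+_{jk}]$. Otherwise its kernel would be a non-zero $\GL_3(\CC)$-stable ideal. The zero set of such an ideal contains no invertible matrix, so by the Nullstellensatz the ideal would contain a power of $\Delta_v^+$. This contradicts \eqref{E:Cayley}, since $c(\ell+n)\neq0$ for $n\geq0$.

As $\fp_v^-h=0$, the space $M=\CC[X^+_{jk}]h$ is a module for $\mathfrak{sp}_6$. Under $\mathfrak{sl}_2^3$ its weights are positive and of finite multiplicity, so it is a direct sum of irreducible lowest weight modules. Thus $M$ is the sum of $\sum_jX^+_{jj}M$ and the common kernel of the $X^-_{jj}$. Since $\ell\leq\ell_0$ and $\ell\equiv\sw\pmod2$, the numbers $n_j=\frac12(\kappa_1+\kappa_2+\kappa_3-\ell)-\kappa_j$ are non-negative integers. The vector
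\[
(X^+_{23})^{n_1}(X^+_{13})^{n_2}(X^+_{12})^{n_3}h
\]
has weight $(\kappa_1,\kappa_2,\kappa_3)$, and by injectivity it does not lie in $\sum_jX^+_{jj}M$. Hence some non-zero $X_vh$ of this weight is killed by all the $X^-_{jj}$. By \eqref{E:derivations} these are rational linear conditions on $X_v$, so we may take $X_v$ rational. It is homogeneous of degree $n_1+n_2+n_3$.

\emph{Restriction to the open orbit.} Put $\zeta=-2\pi i\sum_{j,k}z_{jk}$. Since $\det(\epsilon z+1-\epsilon)=\tr(\epsilon z)=\frac13\sum_{j,k}z_{jk}$, we have
\[
h(\eta g)=(-6\pi i)^\ell(\det A_v)^{-\ell}\zeta^{-\ell}.
\]
By \eqref{E:derivations}, each $X^+_{jk}$ preserves $\Q[A_v,\det A_v^{-1},r_v,\zeta^{-1}]$ and raises the total degree in $(r_v,\zeta^{-1})$ by one. So on $\SL_2(\R)^3$, the function $(X_vh)(\eta g)$ is $(\pi i)^\ell\prod_jA_{jj}^{-\kappa_j}$ times a rational polynomial in $r_{11},r_{22},r_{33},\zeta^{-1}$, homogeneous of degree $n=\ell+n_1+n_2+n_3$. It is killed by $X^-_{jj}=A_{jj}^2\,\partial/\partial r_{jj}$. Therefore
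\begin{equation}\label{E:orbit}
(X_vh)(\eta g)=C\,(\pi i)^\ell\,\zeta^{-n}\prod_{j=1}^3A_{jj}^{-\kappa_j}\qquad(g\in\SL_2(\R)^3)
\end{equation}
with $C\in\Q$. If $C$ were zero, the real analytic function $X_vh$ would vanish on the open set $(P(\R)\cap\Sp_6(\R))\,\eta\SL_2(\R)^3$, and hence everywhere. So $C\neq0$.

\emph{Evaluation.} Write $z_{jj}=x_j+iy_j$, $x=\sum_jx_j$, and $y=\sum_jy_j$. Then $\zeta=2\pi(y-ix)$ and $|A_{jj}|^{-2}=y_j$. The zeta integral is supported on $\R^\times\SL_2(\R)^3$. On $\SL_2(\R)^3$ we have $W_v(g^\flat)=\overline{W_v(g)}$, and the quotient measure is $\pi^{-3}dx\prod_jy_j^{-2}dy_j$.

Let $\tau=\ell+2\operatorname{Re}(s-m)$, which exceeds $1$ when $\operatorname{Re}s>m-\frac12$. The Iwasawa decomposition gives $|X_vf_v^{(s)}|\ll|\det A_v|^{-\tau}$ on $\Sp_6(\R)$, locally uniformly in $s$. Hence
\[
\int_\R|X_vf_v^{(s)}(\eta g)|\,dx\ll(y_1y_2y_3)^{\tau/2}\,y^{1-\tau}\leq(y_1y_2y_3)^{\tau/6+1/3}.
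\]
Since $|W_v|=\prod_jy_j^{\kappa_j/2}e^{-2\pi y_j}$ and $\kappa_j\geq2$, the zeta integral converges absolutely and locally uniformly in this half plane.

Finally, Fourier inversion applied to $\zeta^{-n}=\frac1{(n-1)!}\int_0^\infty t^{n-1}e^{-t\zeta}dt$ gives
\[
\int_\R\zeta^{-n}e^{-2\pi ix}dx=\frac{e^{-2\pi y}}{(n-1)!}.
\]
With \eqref{E:orbit}, we obtain
\[
Z(W_v,X_vf_v^{(m)})=\frac{C\,(\pi i)^\ell}{\pi^3\,(n-1)!}\prod_{j=1}^3\int_0^\infty y_j^{\kappa_j-2}e^{-4\pi y_j}\,dy_j
\ \in\ i^\ell\pi^{\ell-\kappa_1-\kappa_2-\kappa_3}\,\Q^\times.
\]
The integral for $\sg\Pi$ and $\sg X_v$ at $\sigma v$ differs from this one only in the names of the indices. This proves (2).\qed

\begin{thebibliography}{HoK26}

\bibitem[Bla87]{Bla87} D.~Blasius, \emph{Critical values of certain tensor product $L$-functions}, appendix to \cite{Orl87}, Invent. Math. \textbf{90} (1987), 181--188.

\bibitem[BSP96]{BSP96} S.~B\"ocherer and R.~Schulze-Pillot, \emph{On the central critical value of the triple product $L$-function}, Number theory (Paris, 1993--1994), London Math. Soc. Lecture Note Ser. 235, 1996, 1--46.

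\bibitem[Che21]{Che21} S.-Y.~Chen, \emph{Gamma factors for the Asai cube representation}, Math. Z. \textbf{297} (2021); arXiv:1904.07844.

\bibitem[Che22]{Che22} S.-Y.~Chen, \emph{Algebraicity of critical values of triple product $L$-functions in the balanced case}, Pacific J. Math. \textbf{321} (2022), 73--118. Numbering as in arXiv:2108.02111.

\bibitem[Fei86]{Fei86} P.~Feit, \emph{Poles and residues of Eisenstein series for symplectic and unitary groups}, Mem. Amer. Math. Soc. \textbf{61} (1986), no.~346.

\bibitem[Fre91]{Fre91} E.~Freitag, \emph{Singular modular forms and theta relations}, Lecture Notes in Math. 1487, Springer, 1991.

\bibitem[Gaa48]{Gaa48} L.~G{\aa}rding, \emph{Extension of a formula by Cayley to symmetric determinants}, Proc. Edinburgh Math. Soc. (2) \textbf{8} (1948), 73--75.

\bibitem[Gar87]{Gar87} P.~Garrett, \emph{Decomposition of Eisenstein series: Rankin triple products}, Ann. of Math. \textbf{125} (1987), 209--235.

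\bibitem[GH93]{GH93} P.~Garrett and M.~Harris, \emph{Special values of triple product $L$-functions}, Amer. J. Math. \textbf{115} (1993), 161--240.

\bibitem[HK91]{HK91} M.~Harris and S.~Kudla, \emph{The central critical value of a triple product $L$-function}, Ann. of Math. \textbf{133} (1991), 605--672.

\bibitem[Hen01]{Hen01} G.~Henniart, \emph{Sur la conjecture de Langlands locale pour $\GL_n$}, J. Th\'eor. Nombres Bordeaux \textbf{13} (2001), 167--187.

\bibitem[Hor22]{Hor22} S.~Horinaga, \emph{On the classification of $(\mathfrak g,K)$-modules generated by nearly holomorphic Hilbert--Siegel modular forms and projection operators}, arXiv:2201.06766.

\bibitem[HoK26]{HoK26} S.~Horinaga and H.~Kakuhama, \emph{Arithmeticity of critical $L$-values for Hilbert--Siegel modular forms in the left half plane and $s=1$}, arXiv:2610.23037.

\bibitem[How81]{How81} R.~Howe, \emph{Automorphic forms of low rank}, Noncommutative harmonic analysis and Lie groups, Lecture Notes in Math. 880, Springer, 1981, 211--248.

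\bibitem[HY]{HY} M.-L.~Hsieh and S.~Yamana, \emph{Four-variable $p$-adic triple product $L$-functions and the trivial zero conjecture}, Math. Ann., doi:10.1007/s00208-023-02768-7.

\bibitem[Ibu99]{Ibu99} T.~Ibukiyama, \emph{On differential operators on automorphic forms and invariant pluri-harmonic polynomials}, Comment. Math. Univ. St. Pauli \textbf{48} (1999), 103--118.

\bibitem[Ike89]{Ike89} T.~Ikeda, \emph{On the functional equations of the triple $L$-functions}, J. Math. Kyoto Univ. \textbf{29} (1989), 175--219.

\bibitem[Ike92]{Ike92} T.~Ikeda, \emph{On the location of poles of the triple $L$-functions}, Compositio Math. \textbf{83} (1992), 187--237.

\bibitem[JS81]{JS81} H.~Jacquet and J.~Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. \textbf{103} (1981), 777--815.

\bibitem[Kar79]{Kar79} M.~Karel, \emph{Functional equations of Whittaker functions on $p$-adic groups}, Amer. J. Math. \textbf{101} (1979), 1303--1325.

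\bibitem[KS02]{KS02} H.~Kim and F.~Shahidi, \emph{Functorial products for $\GL_2\times\GL_3$ and the symmetric cube for $\GL_2$}, Ann. of Math. \textbf{155} (2002), 837--893.

\bibitem[KR94]{KR94} S.~Kudla and S.~Rallis, \emph{A regularized Siegel--Weil formula: the first term identity}, Ann. of Math. \textbf{140} (1994), 1--80.

\bibitem[Orl87]{Orl87} T.~Orloff, \emph{Special values and mixed weight triple products}, Invent. Math. \textbf{90} (1987), 169--180.

\bibitem[PSR87]{PSR87} I.~Piatetski-Shapiro and S.~Rallis, \emph{Rankin triple $L$ functions}, Compositio Math. \textbf{64} (1987), 31--115.

\bibitem[Ram00]{Ram00} D.~Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\SL(2)$}, Ann. of Math. \textbf{152} (2000), 45--111.

\bibitem[Res75]{Res75} H.~L.~Resnikoff, \emph{Automorphic forms of singular weight are singular forms}, Math. Ann. \textbf{215} (1975), 173--193.

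\bibitem[Sat87]{Sat87} T.~Satoh, \emph{Some remarks on triple $L$-functions}, Math. Ann. \textbf{276} (1987), 687--698.

\bibitem[Shi78]{Shi78} G.~Shimura, \emph{The special values of the zeta functions associated with Hilbert modular forms}, Duke Math. J. \textbf{45} (1978), 637--679.

\bibitem[Shi82]{Shi82} G.~Shimura, \emph{Confluent hypergeometric functions on tube domains}, Math. Ann. \textbf{260} (1982), 269--302.

\bibitem[Shi83]{Shi83} G.~Shimura, \emph{On Eisenstein series}, Duke Math. J. \textbf{50} (1983), 417--476.

\bibitem[Shi97]{Shi97} G.~Shimura, \emph{Euler products and Eisenstein series}, CBMS Regional Conf. Ser. in Math. 93, Amer. Math. Soc., 1997.

\bibitem[Shi00]{Shi00} G.~Shimura, \emph{Arithmeticity in the theory of automorphic forms}, Math. Surveys Monogr. 82, Amer. Math. Soc., 2000.

\bibitem[Tat79]{Tat79} J.~Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. 33, Part 2, Amer. Math. Soc., 1979, 3--26.

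\end{thebibliography}

\end{document}
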